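\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sP}{\mathscr P}

\begin{document}
\title[A sharp non-degeneracy criterion]{A sharp non-degeneracy criterion for blow-up solutions of singular mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liouville equation, blow-up, singular source, non-degeneracy, quasi-analyticity}

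\begin{abstract}
We consider bubbling solutions of singular mean field equations with a non-degenerate configuration of blow-up points. For real analytic data we prove that they are non-degenerate if and only if the parameter $\rho_k$ differs from its limit. This removes the hypotheses on the coefficients $L(\bp)$ and $D(\bp)$ from the theorems of Bartolucci, Yang and Zhang. We also cover simple blow-up at quantized sources where the Laplacian of the logarithmic weight is not zero. For smooth data it is enough that $\rho_k$ does not approach its limit to infinite order, and an example shows that this condition cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the linearization, at solutions close to blow-up, of the mean field equation
\begin{equation}\label{eqM}
\Delta_g\nu+\rho\Big(\frac{he^\nu}{\int_Mhe^\nu dA}-1\Big)=4\pi\sum_{i=1}^N\alpha(q_i)(\delta_{q_i}-1)
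\end{equation}
on a closed surface $M$ with a smooth metric $g$ of area one, and of the Dirichlet problem
\begin{equation}\label{eqO}
\Delta\nu+\rho\frac{he^\nu}{\int_\Omega he^\nu dA}=4\pi\sum_{i=1}^N\alpha(q_i)\delta_{q_i}\ \text{ in }\Omega,\qquad \nu=0\ \text{ on }\partial\Omega,
\end{equation}
on a bounded planar domain of class $C^2$. Here $\rho>0$, the function $h$ is positive and $C^5$ up to the boundary, and the sources $q_i$ have strengths $\alpha(q_i)>-1$. We put $\alpha(x)=0$ at all other points. A source is \emph{quantized} if its strength is a positive integer. These equations describe conical metrics \cite{Tr}, self-dual vortices \cite{Ta} and the statistical equilibria of point vortices \cite{CLMP}.

We treat both problems together. Let $(\Sigma,\iota)$ stand for $(M,1)$ or $(\Omega,0)$, and let $G$ be the Green function of $\Sigma$, with mean zero or with zero boundary values. With $H=h\prod_ie^{-4\pi\alpha(q_i)G(\cdot,q_i)}$ and $w=\nu+4\pi\sum_i\alpha(q_i)G(\cdot,q_i)$, the equations become
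\begin{equation}\label{eqw}
-\Delta_gw=\omega-\iota\rho,\qquad \omega=e^{-s}He^w,\qquad \rho=\int_\Sigma\omega\,dA,
\end{equation}
where $s$ is a real unknown. On $\Omega$ we require $w|_{\partial\Omega}=0$. On $M$ we require $w(x_0)=0$, where $x_0$ is a fixed point that is neither a source nor a blow-up point. A solution is \emph{non-degenerate} if the linearization at fixed $\rho$,
\begin{equation}\label{lin}
-\Delta_g\phi=\omega\Big(\phi-\frac1\rho\int_\Sigma\omega\phi\,dA\Big),
\end{equation}
has only the trivial solution under the same normalization.

Let $\bp=(p_1,\dots,p_m)$ be distinct points of $\Sigma$ and set
\[
\alpha_j=\alpha(p_j),\quad a_j=1+\alpha_j,\quad \rho_*=8\pi\sum_ja_j,\quad
\Phi=8\pi\sum_ja_j\big(G(\cdot,p_j)-\iota G(x_0,p_j)\big).
\]
Solutions $(\rho_k,s_k,w_k)$ form a \emph{bubbling sequence} with blow-up set $\bp$ if $\omega_k\rightharpoonup8\pi\sum_ja_j\delta_{p_j}$ and $w_k\to\Phi$ uniformly away from $\bp$. Then $\rho_k\to\rho_*$ and $s_k\to+\infty$. Up to subsequences, this is how compactness fails for bounded $\rho_k$ \cite{BM,Li,BT1,BMo,MW}. The blow-up at $p_j$ is \emph{simple} if, in a holomorphic coordinate $z$ centred at $p_j$,
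\begin{equation}\label{simple}
w_k(z)=-2\log\big(e^{-s_k}+|z-z_k|^{2a_j}\big)+O(1)\quad\text{near }p_j,
\end{equation}
where $z_k\to0$, and $z_k=0$ if $\alpha_j\ne0$. Estimate \eqref{simple} always holds at regular points \cite{Li} and at non-quantized sources \cite{BCLT,BT2}. It may fail at quantized sources \cite{BT2,KL}. It shows that the usual height $\max w_k-\log\int He^{w_k}dA$ equals $s_k+O(1)$.

Bartolucci, Jevnikar, Lee and Yang proved non-degeneracy and local uniqueness for regular blow-up points \cite{BJLY1,BJLY2}, and first results at sources were obtained in \cite{BJLY3,WuZ}. The most general theorems are those of Bartolucci, Yang and Zhang, who allow any combination of regular points and non-quantized sources; see \cite{BYZ2} for non-degeneracy and \cite{BYZ1,WuZou} for uniqueness. Besides a Hessian condition, all these results assume that a leading coefficient of $\rho_k-\rho_*$ is not zero. For the Gel'fand problem, where $s$ is prescribed instead of $\rho$, see \cite{GJWY}, and see \cite{GL,CLLW} for quantized sources on a disc.

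To state our results we need some notation. Let $p_1,\dots,p_{m_1}$ be the blow-up points that are sources, where $0\le m_1\le m$. Let $R(x,y)=G(x,y)+\frac1{2\pi}\log d_g(x,y)$ and
\begin{multline*}
f^*(x_{m_1+1},\dots,x_m)=\sum_{j>m_1}\Big[\log H(x_j)+4\pi R(x_j,x_j)\\
+8\pi\sum_{i\le m_1}a_iG(x_j,p_i)+4\pi\sum_{l>m_1,\,l\ne j}G(x_j,x_l)\Big].
\end{multline*}
In a holomorphic coordinate $z=x+iy$ at $p_j$, define $\kappa_j$, $\mu_j$ and $\ell_j$ by
\[
He^\Phi dA=|z|^{-2a_j-2}e^{\kappa_j(z)}dx\,dy,\qquad \mu_j=\frac{e^{\kappa_j(0)}}{8a_j^2},\qquad \ell_j=\Delta\kappa_j(0).
\]
Thus $\ell_j$ is a positive multiple of $\Delta_g\log h+\iota(\rho_*-4\pi\sum_i\alpha(q_i))-2K$ at $p_j$, where $K$ is the Gauss curvature. The substitution $z\mapsto z+cz^2$ adds $-2\alpha_j\re(cz)$ to the linear part of $\kappa_j$. We therefore choose the coordinates so that
\begin{equation}\label{norm}
\nabla\kappa_j(0)=0\qquad(j\le m_1).
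\end{equation}
Our standing hypotheses are the following.
\begin{itemize}
\item[(H1)] If $m_1<m$, then $\det D^2f^*(p_{m_1+1},\dots,p_m)\ne0$.
\item[(H2)] If $p_j$ is a quantized source, then $\ell_j\ne0$ and the blow-up at $p_j$ is simple.
\end{itemize}
Condition (H1) is the Hessian condition of \cite{BYZ2}, and (H2) is empty in the setting of that paper. Here is the main result.

\begin{thm}\label{T1}
Let $w_k$ be a bubbling sequence satisfying {\rm(H1)} and {\rm(H2)}. Assume that $h$ and $g$ are real analytic near the blow-up points. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] For all large $k$, $\rho_k\ne\rho_*$ and $w_k$ is non-degenerate. Any simple bubbling sequence with the same blow-up set and the same parameters $\rho_k$ coincides with $w_k$ for large $k$.
\item[(ii)] For all large $k$, $\rho_k=\rho_*$, the solutions of \eqref{lin} form a one-dimensional space, and $w_k$ lies on a curve of solutions with $\rho\equiv\rho_*$.
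\end{enumerate}
\end{thm}

Case (ii) does occur. On the round sphere with $h\equiv1$ and two antipodal sources of equal strength, the dilations of the spherical metric with two cone points form such a curve.

For less regular data we need a quantitative assumption. Let $\alpha_M=\max_j\alpha_j$ and $a_M=1+\alpha_M$. Put $L(\bp)=0$ if $\alpha_M<0$, and otherwise
\[
L(\bp)=\sum_{\alpha_j=\alpha_M}\vartheta_j\,\ell_j\,\mu_j^{1/a_j}.
\]
Here $\vartheta_j=1$ unless $\alpha_j=1$, in which case $\vartheta_j>0$ is given by Lemma \ref{lemJ} applied to the quadratic part of $\kappa_j$. If $\alpha_M\le0$, let $\Sigma_r$ be $\Sigma$ with the discs $\{|z|<r\mu_j^{1/(2a_j)}\}$ removed, and put
\[
D(\bp)=\lim_{r\to0}\Big[\int_{\Sigma_r}He^\Phi dA-8\pi\sum_ja_jr^{-2a_j}+4\pi L(\bp)\log r\Big].
\]
These are the coefficients used in \cite{BYZ2}, written here in terms of $H$ and normalized differently.

\begin{thm}\label{T2}
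Let $w_k$ be a bubbling sequence satisfying {\rm(H1)} and {\rm(H2)}. Conclusion {\rm(i)} of Theorem \ref{T1} holds in each of the following cases:
\begin{enumerate}
\item $h$ is $C^\infty$ near the blow-up points, and for some $A>0$ we have $|\rho_k-\rho_*|\ge e^{-As_k}$ for infinitely many $k$;
\item $L(\bp)\ne0$;
\item $\alpha_M\le0$ and $D(\bp)\ne0$.
\end{enumerate}
\end{thm}

Cases (2) and (3) need only $h\in C^5$. They extend Theorems 1.1--1.4 of \cite{BYZ2} to quantized sources. They also do without the assumption, made there when $\alpha_M\le0$, that the negative sources are critical points of a Kirchhoff--Routh type function: \eqref{norm} is only a choice of coordinates. (That assumption is also absent from the uniqueness statement in \cite{WuZou}.) Our last result shows that Theorem \ref{T1} is false for smooth data.

\begin{thm}\label{T3}
Let $\Omega$ be the unit disc, with one source at the origin of non-integer strength $\alpha>-1$. There are a positive radial $h\in C^\infty(\overline\Omega)$ and a bubbling sequence with blow-up set $\{0\}$ such that $\rho_k>\rho_*$ and $w_k$ is degenerate for every $k$.
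\end{thm}

\begin{rem}\rm
We do not treat non-simple blow-up, or quantized sources with $\ell_j=0$. For results that deduce simplicity from $\ell_j\ne0$, see \cite{WZ} and the discussion of the case $\alpha_j=1$ in \cite{DWZ}; we do not use them. Some condition like (H1) is natural, because a non-radial solution of a rotationally symmetric problem is always degenerate.
\end{rem}

The proof does not analyse a hypothetical solution of \eqref{lin} near the blow-up points. We show that all the bubbling solutions lie on one curve $s\mapsto(\rho(s),w_s)$, and that $w_s$ is degenerate exactly when $\rho'(s)=0$. For smooth data, $\rho(s)$ has a complete expansion in the functions $s^ne^{-\beta s}$. For analytic data we give the necks of the bubbles a complex length, and so continue $\rho$ to a domain large enough for the expansion to determine it. This quasi-analyticity argument is due to Ilyashenko \cite{Il}, in his work on limit cycles; Kaiser \cite{Ka} applied it to the linear Dirichlet problem. The expansions on the necks are an elementary case of polyhomogeneity in the sense of \cite{Me}.

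Section 2 collects facts on entire solutions and on the linear theory. Section 3 solves the problem near one blow-up point. Section 4 constructs the curve and proves cases (2) and (3) of Theorem \ref{T2}. Section 5 proves case (1) and Theorem \ref{T1}, and Section 6 proves Theorem \ref{T3}. The letters $C$ and $\epsilon$ denote positive constants, independent of $s$, that may change from line to line.

\section{Preliminary estimates}

\subsection{Entire solutions}
Fix $a>0$. We write $y=e^{\tau+i\theta}$ and describe measures on the plane by their densities with respect to $d\tau\,d\theta$. The bracket $\langle f_1,f_2\rangle=\iint f_1f_2\,d\theta\,d\tau$ is bilinear. For $\mu>0$ and $b=b_1+ib_2$ put
\[
F=F_{\mu,b}=\frac{8a^2\mu|y|^{2a}}{(\mu+|y^a-b|^2)^2},\qquad Z_0=\mu\partial_\mu\log F,\qquad Z_i=\partial_{b_i}\log F\quad(i=1,2).
\]
If $a$ is not an integer, then $b=0$ and $Z_1,Z_2$ are omitted. We use two classification results.
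\begin{itemize}
\item[(A)] If $-\Delta v=|y|^{2a-2}e^v$ in $\R^2$ and the right side is integrable, then $|y|^{2a}e^v=F_{\mu,b}$ for some $\mu,b$ \cite{ChLi,PT}.
\item[(B)] The bounded solutions of $-\Delta Z=|y|^{-2}FZ$ in $\R^2$ are spanned by the $Z_i$. See \cite{BP,dPEM} for integer $a$, and \cite{CL2}, \cite[Lemma 2.1]{BYZ1} otherwise.
\end{itemize}
Since $|y^a-b|^2$ is a polynomial in $e^{a\tau},b_1,b_2$, these functions extend holomorphically to complex $(\mu,b_1,b_2)$ near a real point, and to complex $\tau$ with $\re\tau$ large. There $F=O(e^{-2a|\re\tau|})$ and $Z_i=O(1)$.

The next function locates the bubble at a quantized source. It also appears in the constructions of \cite{DWZ}.

\begin{lem}\label{lemJ}
Let $a>1$, let $Q_2$ be a real quadratic form with $\ell=\Delta Q_2$, and let $J(\mu,b)=\langle F_{\mu,b},Q_2(y)\rangle$. If $a$ is an integer and $\ell\ne0$, then $J(\mu,\cdot)$ has at most one critical point, and it is non-degenerate. At this point, or at $b=0$ if $a$ is not an integer,
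\[
\mu\partial_\mu J=\frac Ja=\vartheta\,\frac{2\pi^2\ell\mu^{1/a}}{a\sin(\pi/a)},
\]
where $\vartheta=1$ if $a\ne2$, and $\vartheta>0$ if $a=2$.
\end{lem}

\begin{proof}
Write $Q_2=\frac\ell4|y|^2+\re(cy^2)$. The substitution $v=y^a-b$ gives
\[
J=\frac\ell4J_0(b)+16\pi\re(cb)\mathbf 1_{\{a=2\}},\qquad J_0(b)=8a\int_\C\frac{\mu|v+b|^{2/a}}{(\mu+|v|^2)^2}\,dv.
\]
The function $J_0$ is radial and $\Delta J_0>0$. So its only critical point is $0$, which is non-degenerate. This settles $a\ge3$. If $a=2$, then $J_0$ is the convolution of $|v|$ with a positive function of mass $16\pi$. Hence $D^2J_0>0$ and $|\nabla J_0|<16\pi$. So a critical point of $J$ is unique and non-degenerate, and its existence forces $|c|<|\ell|/4$. Then $Q_2$ is definite and $J$ has the sign of $\ell$. Finally, $J(r^{2a}\mu,r^ab)=r^2J(\mu,b)$ and $J_0(0)=8\pi^2\mu^{1/a}/\sin(\pi/a)$.
\end{proof}

\subsection{The logarithmic potential on a contour}
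Let $E=H^{1/2+\delta_0}(S^1;\C)$, where $\delta_0\in(0,\frac12)$ is fixed in Section 4. This is a Banach algebra containing $C^1(S^1)$, and we write $|\cdot|$ for its norm. Let $\Lambda$ be the Fourier multiplier $|n|$, let $\Pi_0$ be the mean value, and let $\Pi'=1-\Pi_0$. The operator $e^{-\tau\Lambda}$ is a contraction of $E$ whenever $\re\tau\ge0$.

Let $S$ be large. We consider a \emph{real case}, $S<s<2S$, and a \emph{complex case},
\[
s\in\mathcal D_S=\{S<\re s<2S,\ |\im s|<S^3\}.
\]
Put
\[
T=\frac s{2a},\qquad\e=e^{-T},\qquad t=\tau-T,\qquad\underline a=\min(1,a),\qquad\gamma=\underline a/4.
\]
Let $\Gamma$ be the contour formed by the half-line $(-\infty,S/4a]$, the segment from $S/4a$ to $T$, and the half-line $T+[0,\infty)$. For real $s$ it is the real line. Since $\re\tau$ increases along $\Gamma$, we use inequality signs for the order on $\Gamma$. All integrals in $\tau$ are taken along $\Gamma$. The segment has length $O(S^3)$ and lies in $\re\tau\ge S/4a$. Hence, for each $\delta>0$,
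\begin{equation}\label{poly}
1+|\tau|\le C_\delta e^{\delta|\re\tau|}\ \text{ on }\Gamma,\qquad\int_\Gamma e^{-\delta|\re\tau|}|d\tau|\le C_\delta.
\end{equation}

Let $\cX$ be the space of Borel maps $\phi:\Gamma\to E$ with $\|\phi\|=\sup e^{\gamma|\re\tau|}|\phi(\tau)|<\infty$. Define
\begin{gather*}
I_+\phi(\tau)=\int_{\tau'<\tau}e^{-(\tau-\tau')\Lambda}\phi(\tau')\,d\tau',\qquad
I_-\phi(\tau)=\int_{\tau'>\tau}e^{-(\tau'-\tau)\Lambda}\phi(\tau')\,d\tau',\\
\cN\phi=\tfrac12\Lambda^{-1}\Pi'(I_+\phi+I_-\phi)-\Pi_0\big(\tau I_+\phi+I_-(\tau\phi)\big).
\end{gather*}
For real $s$, $\cN\phi$ is the potential $-\frac1{2\pi}\iint\log|y-y'|\,\phi\,d\theta'd\tau'$. In all cases $\cN$ is symmetric for $\langle\cdot,\cdot\rangle$, and
\begin{equation}\label{Nbd}
|\cN\phi(\tau)|\le C\|\phi\|\ \ (\tau\le0),\qquad|\cN\phi(\tau)|\le C(1+|\tau|)\|\phi\|\ \ (\tau\ge0).
\end{equation}
We have
\begin{equation}\label{NF}
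F=8a^2\mu\,e^{2a\tau+\cN F},\qquad\langle1,F\rangle=8\pi a.
\end{equation}
Indeed, on the real line $\cN F$ and $-2\log(\mu+|y^a-b|^2)$ have the same Laplacian, and both are $-4a\log|y|+o(1)$ at infinity. The identities extend to complex parameters by analyticity, and to $\Gamma$ by Cauchy's theorem in each Fourier mode. Differentiating in the parameters gives $\cN(FZ_0)=Z_0-1$ and $\cN(FZ_i)=Z_i$. Therefore
\begin{equation}\label{coker}
\langle Z_0,\phi-F\cN\phi\rangle=\langle1,\phi\rangle,\qquad\langle Z_i,\phi-F\cN\phi\rangle=0\quad(i=1,2).
\end{equation}

Fix real parameters $(\mu^*,b^*)$. Let $Y=(Y_1,Y_2)$, where $Y_i$ is $Z_i$ at these parameters, cut off to $-1<\tau<0$. At these parameters the matrices $\langle Y_i,Z_l\rangle$ and $\langle Y_i,FZ_l\rangle$ are positive definite. On $\cX\times\C^2$ define
\[
\cL(\phi,c)=\big(\phi-F\cN\phi-c\cdot Y,\ \langle Y,\phi\rangle\big).
\]
If $a$ is not an integer, $c$ and $Y$ are omitted everywhere.

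\begin{lem}\label{lemL}
For $S$ large and $(\mu,b)$ in a small complex neighbourhood of $(\mu^*,b^*)$, the operator $\cL$ is invertible and $\|\cL^{-1}\|\le C$.
\end{lem}

\begin{proof}
First take $\Gamma=\R$ and $(\mu,b)=(\mu^*,b^*)$. The modes $|n|>n_0$ of $\cN$ have norm $O(1/n_0)$, and $F$ decays faster than the weight. By the Arzel\`a--Ascoli theorem $F\cN$ is compact, so it suffices to prove injectivity. If $\cL(\phi,c)=0$, then \eqref{coker} gives $c=0$ and then $\langle1,\phi\rangle=0$. So $Z=\cN\phi$ is bounded, tends to $0$ as $\tau\to+\infty$, and solves the equation in (B). As $Z_0\to1$ at infinity, $Z$ is a combination of $Z_1,Z_2$. Now $\langle Y,FZ\rangle=0$ gives $Z=0$ and $\phi=FZ=0$.

Let $\mathbf 1_0$ be the indicator of $(-\infty,S/4a]$. By \eqref{poly}, replacing $F\cN$ by $\mathbf 1_0F\cN\mathbf 1_0$ changes $\cL$ by $O(e^{-\epsilon S})$, both on $\R$ and on $\Gamma$. The two modified operators agree on that half-line and are the identity on its complement. This gives the bound on $\Gamma$. Small changes of $(\mu,b)$ are small perturbations.
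\end{proof}

\section{Local analysis near a blow-up point}

The variable on the surface is $z=\e y=e^{t+i\theta}$. Let $\mathcal Q$ be the space of continuous $E$-valued functions $Q=Q_1+Q_2+Q_3$ of $t\le0$, where $Q_1,Q_2$ are homogeneous polynomials of degrees $1,2$ in $(e^{t+i\theta},e^{t-i\theta})$ and $e^{-3t}Q_3$ is bounded. Its norm is the sum of the three natural norms. In the complex case we require $Q$ to be defined for $\re t\le0$ and holomorphic for $\re t<0$. The map $\eta\mapsto e^{t\Lambda}\Pi'\eta$ is bounded from $E$ to $\mathcal Q$. In the real case, so is $k\mapsto k-k(0)$ from $C^3(\{|z|\le1\})$.

Let $\mathbf 1_T$ be the indicator of $\{\tau\le T\}$, and set
\[
\cK=\mathbf 1_Te^Q-1,\qquad\cR(\phi)=F\big(\mathbf 1_Te^{Q+\cN\phi}-1-\cN\phi\big).
\]
The local problem is
\begin{equation}\label{inner}
\cL(\phi,c)=(\cR(\phi),0).
\end{equation}
By \eqref{NF}, its first component says that $f=F+\phi$ satisfies
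\begin{equation}\label{innerf}
f=\mathbf 1_T\,8a^2\mu\,e^{2a\tau+Q+\cN f}+c\cdot Y.
\end{equation}
To a solution we attach
\[
\hat\sigma=I_+f(T)\in E,\qquad r_i=\langle Z_i,\cR(\phi)\rangle\quad(i=0,1,2).
\]
By \eqref{coker}, $c=0$ if and only if $r_1=r_2=0$, and in that case
\begin{equation}\label{mass}
\langle1,f\rangle=8\pi a+r_0.
\end{equation}

\begin{lem}\label{lemI}
Let $(\mu,b)$ be as in Lemma \ref{lemL}, with $b=0$ if $a=1$. Let $Q$ range over a bounded subset of $\mathcal Q$, let $S$ be large, and put
\[
d=|Q_1||\e|^{\underline a}+|\e|^{3\underline a/2}.
\]
Then \eqref{inner} has exactly one solution with $\|\phi\|\le S^{-3}$. It satisfies $\|\phi\|\le Cd$. The quantities $\hat\sigma$ and $r_i$ are holomorphic in $(\mu,b,Q)$, and also in $s$ in the complex case. Moreover:
\begin{enumerate}
\item[(a)] $\hat\sigma=4a+O(e^{-\epsilon S})$ and $r_i=\langle Z_iF,\cK\rangle+O(d^2)$;
\item[(b)] if $a>1$, then $r_i=\e^2\big(\langle Z_iF,Q_2(y)\rangle+O(|Q_1|^2+e^{-\epsilon S})\big)$;
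\item[(c)] if $a=1$, then $(r_1,r_2)=\e\big(8\pi\nabla Q_1+O(e^{-\epsilon S})\big)$;
\item[(d)] if $a\le1$, then $|\langle Z_0F,\cK\rangle|+|r_0|\le C|se^{-s}|$.
\end{enumerate}
\end{lem}

\begin{proof}
On all of $\Gamma$ we have $|\cK|\le C(|Q_1||e^t|^{\underline a}+|e^t|^{3\underline a/2})$. Hence $|F\cK|\le Cde^{-2\gamma|\re\tau|}$. Write
\[
\cR(\phi)=F\cK(1+\cN\phi)+\mathbf 1_TFe^Q(e^{\cN\phi}-1-\cN\phi).
\]
If $\cN\phi$ and $\cN\phi'$ are bounded by a fixed constant for $\tau\le T$, then \eqref{poly} and \eqref{Nbd} give
\begin{equation}\label{lip}
\|\cR(0)\|\le Cd,\qquad\|\cR(\phi)-\cR(\phi')\|\le C(d+\|\phi\|+\|\phi'\|)\|\phi-\phi'\|.
\end{equation}
This applies on the ball $\|\phi\|\le S^{-3}$. By Lemma \ref{lemL}, Picard iteration converges there to a unique solution, and $\|\phi\|\le Cd$.

Parametrize the three pieces of $\Gamma$ affinely by fixed intervals. Then $\tau$ and $t$ depend holomorphically on $s$. The kernels of $I_\pm$ are bounded and holomorphic in $s$, since $\re\tau$ is strictly increasing. So the iterates are holomorphic in all the parameters, and so is their uniform limit.

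The formula for $r_i$ in (a) follows from \eqref{lip}, as $\cR(0)=F\cK$. Since $f$ vanishes for $\tau>T$, we have $\Pi_0\hat\sigma=4a+O(d)$. Also
\[
|\Pi'\hat\sigma|\le C\int_{\tau<T}|e^t|^{\gamma/2}e^{-\gamma|\re\tau|}|d\tau|\le C|\e|^{\gamma/2}.
\]

For (b), take $0<\delta<\min(1,2a-2)$. On all of $\Gamma$,
\[
\cK=\e Q_1(y)+\e^2\big(Q_2+\tfrac12Q_1^2\big)(y)+O(|e^t|^{2+\delta}).
\]
The term $\langle Z_iF,Q_1(y)\rangle$ vanishes, because $Z_iF$ is radial or invariant under the rotation by $2\pi/a$. This proves (b), since $d^2\le C|\e|^2(|Q_1|^2+|\e|)$.

For (c), use $\cK=\e Q_1(y)+O(|e^t|^{3/2})$ and $\langle F_{\mu,b},Q_1(y)\rangle=8\pi Q_1(b)$. For (d), note that $Z_0F$ is radial, that $|\Pi_0\cK|\le C\min(1,|e^{2t}|)$, and that $d^2\le C|e^{-s}|$.
\end{proof}

\begin{lem}\label{lemD}
Let $a\le1$, let $s$ and $\mu$ be real, and let $Q\in C^3(\{|z|\le1\})$ vanish at $0$ together with its gradient. Put $\ell'=\Delta Q(0)$ if $a=1$ and $\ell'=0$ otherwise. Then
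\begin{multline*}
e^s\langle Z_0F,\cK\rangle=2\pi\ell'\mu(s-2)+O(e^{-\epsilon s})\\
+\lim_{r\to0}\Big[8a^2\mu\int_{r\mu^{1/2a}<|z|<1}\frac{e^Q\,dx\,dy}{|z|^{2a+2}}-8\pi ar^{-2a}+4\pi\ell'\mu\log r\Big].
\end{multline*}
\end{lem}

\begin{proof}
Write $\Pi_0\cK=\frac{\ell'}4e^{2t}\mathbf 1_T+k(t)$. Then $e^{-2at}k(t)=O(e^{-\epsilon|t|})$. Moreover
\[
Z_0F=8a^2\mu e^{-s-2at}\big(1+O(\min(1,e^{-2a\tau}))\big).
\]
So $k$ contributes $16\pi a^2\mu\int_\R e^{-2at}k\,dt+O(e^{-\epsilon s})$ to the left side. This integral term equals the limit in the statement plus $2\pi\ell'\mu\log\mu$. With $x=e^{2\tau}$, the other part of $\Pi_0\cK$ contributes
\[
2\pi\ell'\mu\int_0^{e^s}\frac{x(x-\mu)}{(x+\mu)^3}\,dx=2\pi\ell'\mu(s-\log\mu-2)+O(e^{-s}).\qedhere
\]
\end{proof}

\section{The curve of bubbling solutions}

From now on, until the end of Section 5, we assume that there is a bubbling sequence with blow-up set $\bp$ satisfying (H1) and (H2). Let $\beta_0=1/\max(1,a_M)$.

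\begin{prop}\label{curve}
There are $s_0$ and solutions $(\rho(s),s,w_s)$ of \eqref{eqw}, $s>s_0$, with the following properties.
\begin{enumerate}
\item[(a)] Every simple bubbling sequence with blow-up set $\bp$ satisfies $w_k=w_{s_k}$ for large $k$.
\item[(b)] The function $\rho$ is $C^2$, and $|\rho''(s)|\le Cse^{-\beta_0s}$.
\item[(c)] The space of solutions of \eqref{lin} at $w_s$ has dimension $0$ if $\rho'(s)\ne0$, and dimension $1$ if $\rho'(s)=0$.
\item[(d)] Up to an error $O(e^{-(\beta_0+\epsilon)s})$,
\[
\rho(s)-\rho_*=\begin{cases}\dfrac{2\pi^2}{a_M\sin(\pi/a_M)}L(\bp)e^{-s/a_M},&\alpha_M>0,\\[3mm]
\big(2\pi L(\bp)(s-2)+D(\bp)\big)e^{-s},&\alpha_M\le0.\end{cases}
\]
\end{enumerate}
\end{prop}

\subsection{The matching conditions}
Near $p_j$ write $H\,dA=|z|^{2\alpha_j}k_j\,dx\,dy$, and choose a smooth $P_j$ with $\Delta_gP_j=\iota$. Rescale the coordinates so that the discs $\{|z|\le4\}$ are disjoint and contain neither $x_0$ nor another source. This does not change $L(\bp)$ or $D(\bp)$. For analytic data we also arrange that the Taylor series of $\log k_j$ and $P_j$ in $(z,\bar z)$ converge on the polydisc of radius $5$. The complex case is considered only for such data. Let $B_j=\{|z|<1\}$ and $\Sigma_0=\Sigma\setminus\bigcup_jB_j$. At each $p_j$ we use Sections 2 and 3 with $a=a_j$, and we usually drop the index $j$.

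The regular bubbles must be allowed to move. For small vectors $\xi_j$, $j>m_1$, let $\Psi_\xi$ be the diffeomorphism given near each regular $p_j$ by $z\mapsto z+\varsigma(z)\xi_j$, and equal to the identity elsewhere. Here $\varsigma$ is a cut-off equal to $1$ on $\{|z|\le2\}$ and supported in $\{|z|<3\}$. Put $\xi_j=0$ for $j\le m_1$. Define $H_\xi$ by $H_\xi dA=\Psi_\xi^*(H\,dA)$. For a measure $\varpi$, let $\cG_\xi\varpi$ be its potential for the metric $\Psi_\xi^*g$, with the background term and the normalization of \eqref{eqw}.

Choose $p>1$ with $H\in L^p$ and $|z|^{\gamma-2}\in L^p(B_j)$ for all $j$. Then choose $\delta_0$ so that $L^p\subset H^{-1+\delta_0}$. The operator $\cG_\xi:H^{-1+\delta_0}\to H^{1+\delta_0}$ is analytic in $\xi$, because the coefficients of the pulled-back Laplacian are. Functions in $H^{1+\delta_0}$ are continuous and have traces in $E$.

The unknown $\bx$ consists of
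\begin{itemize}
\item a density $\omega_0\in L^p(\Sigma_0)$;
\item for each $j$, a density $\sigma\in E$ on $\partial B_j$ and a number $\mu$;
\item the vector $\xi_j$ at each regular point, and the vector $b$ at each quantized source.
\end{itemize}
It is real in the real case and complex in the complex case. Let $\varpi=\omega_0\,dA+\sum_j\sigma\,d\theta$ and $W=\cG_\xi\varpi$. On $B_j$ define
\begin{equation}\label{kappa}
\kappa=\log k_j(z+\xi_j)+W-\tfrac12\Lambda^{-1}e^{t\Lambda}\Pi'\sigma,\qquad Q=\kappa-\kappa(0).
\end{equation}
On $B_j$ we have $W=\varpi(\Sigma)P_j(z+\xi_j)+e^{t\Lambda}\eta$, where $\eta\in E$ is determined by the trace of $W$. Hence $\bx\mapsto(\kappa(0),Q)\in\C\times\mathcal Q$ is $C^2$, since $h\in C^5$. It is smooth if $h$ is smooth near $\bp$, and holomorphic in the complex case. The same holds for $\bx\mapsto H_\xi e^W\in L^p(\Sigma_0)$.

If $\omega_0=0$ and $\sigma=4a_j$ for every $j$, then $\kappa$ is the function $\kappa_j$ of the displaced configuration $\bp+\xi$. In that case
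\begin{equation}\label{gradf}
\nabla\kappa(0)=\nabla_{x_j}f^*(\bp+\xi)\qquad(j>m_1).
\end{equation}

Here is the meaning of these definitions. Let $s$ be real, and let $\omega$ be a measure equal to $\omega_0\,dA$ on $\Sigma_0$ and to $f\,d\tau\,d\theta$ on $B_j$, with $f\in\cX$ supported in $\tau\le T$. Take $\sigma=I_+f(T)$, which is the balayage of $\omega|_{B_j}$ onto $\partial B_j$. Then $\cG_\xi\omega=W$ on $\Sigma_0$. On $B_j$, the difference $\cG_\xi\omega-W$ is the logarithmic potential of $f$ minus that of $\sigma$. In the variable $z$ these potentials are $\cN f+\frac T{2\pi}\langle1,f\rangle$ and $\frac12\Lambda^{-1}e^{t\Lambda}\Pi'\sigma$. Since $s=2aT$, we obtain on $B_j$
\begin{equation}\label{ident}
e^{-s}H_\xi e^{\cG_\xi\omega}dA=\exp\Big(2a\tau+\kappa+\cN f+\frac T{2\pi}\big(\langle1,f\rangle-8\pi a\big)\Big)d\tau\,d\theta.
\end{equation}

Given $\bx$, apply Lemma \ref{lemI} at each $p_j$ with the data $(\mu,b,Q)$. Let $\cF(s,\bx)$ be the list of left sides of the system
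\begin{equation}\label{sys}
\begin{gathered}
\sigma-\hat\sigma=0,\qquad\omega_0-e^{-s}H_\xi e^W=0,\qquad\log(8a^2\mu)-\kappa(0)-\frac T{2\pi}r_0=0,\\
\e^{-1}(r_1,r_2)=0\ \text{ at regular points},\qquad\e^{-2}(r_1,r_2)=0\ \text{ at quantized sources}.
\end{gathered}
\end{equation}
By \eqref{innerf}, \eqref{mass} and \eqref{ident}, a real zero of $\cF$ gives a solution $w=(\cG_\xi\omega)\circ\Psi_\xi^{-1}$ of \eqref{eqw}, with
\begin{equation}\label{rho}
\rho=\sum_j(8\pi a_j+r_0)+e^{-s}\int_{\Sigma_0}H_\xi e^WdA.
\end{equation}
By Lemma \ref{lemI}, $\cF(s,\bx)$ differs by $O(e^{-\epsilon S})$ from
\[
\cF_\infty(\bx)=\big(\sigma-4a,\ \omega_0,\ \log(8a^2\mu)-\kappa(0),\ 8\pi\nabla\kappa(0),\ \nabla_bJ(\mu,b)\big),
\]
apart from a term $O(|Q_1|^2)$ in the last component. Here $J$ is formed with $Q_2$.

\subsection{Proof of Proposition \ref{curve}}\ \smallskip

\noindent\textbf{Step 1. Bubbling sequences solve \eqref{sys}.}
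Take a simple bubbling sequence. We pass to subsequences freely, which is harmless for (a). Let $f_k$ be the density of $\omega_k$ on $\{\tau\le T\}$ in the coordinate $z-z_k$, extended by zero. By \eqref{simple} and interior gradient estimates on the cylinder, $\log f_k+2a|\tau|$ is bounded in $C^1(S^1)$, uniformly for $\tau\le T$. By elliptic estimates and (A), $f_k$ converges locally in $C^1$ to some $F_{\mu^*,b^*}$. The uniform decay gives convergence in $\cX$.

At a regular point we move the centre from $z_k$ to a point $\xi_{j,k}=z_k+O(\e)$ so that $b^*=0$ and $\langle Y,f_k\rangle=0$. This is possible by a degree argument, because $b\mapsto\langle Y,F_{\mu^*,b}\rangle$ has a non-degenerate zero at $0$.

Pull back by $\Psi_{\xi}$, and let $\omega_0$ and $\sigma$ be the exterior part and the balayage of $\omega_k$. Then $(\omega_0,\sigma,\xi)\to(0,4a,0)$, so $\kappa(0)\to\kappa_j(0)$ and $Q\to\kappa_j-\kappa_j(0)$. Define $\mu$ by
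\[
\log(8a^2\mu)=\kappa(0)+\frac T{2\pi}\big(\langle1,f_k\rangle-8\pi a\big).
\]
By \eqref{ident}, $f_k$ satisfies \eqref{innerf} with $c=0$. Letting $k\to\infty$ at fixed $\tau$ and using \eqref{NF}, we get $\mu\to\mu^*$. At a quantized source, the implicit function theorem gives $b\to b^*$ with $\langle Y,f_k-F_{\mu,b}\rangle=0$.

Now $\phi_k=f_k-F_{\mu,b}$ solves \eqref{inner} with $c=0$, and $\|\phi_k\|\to0$. Moreover $\cN\phi_k=\log(f_k/F_{\mu,b})-Q$ is bounded for $\tau\le T$. So \eqref{lip} and Lemma \ref{lemL} give $\|\phi_k\|\le C(d+\|\phi_k\|^2)$, and hence $\|\phi_k\|\le Cd$. Thus $\phi_k$ is the solution of Lemma \ref{lemI}, and we have found $\bx_k$ with $\cF(s_k,\bx_k)=0$.

By \eqref{norm}, $Q_1\to0$ at the quantized sources. So the limit $\bx^0$ of $\bx_k$ satisfies $\cF_\infty(\bx^0)=0$. This means that $\mu^*=\mu_j$, that $\nabla f^*(\bp)=0$, and that at a quantized source $b^*$ is the unique critical point of Lemma \ref{lemJ}. In particular $\bx^0$ does not depend on the sequence. From now on $(\mu^*,b^*)$ have these values. Note that $Q_1=0$ at $\bx^0$ for every $j$.

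\smallskip
\noindent\textbf{Step 2. Solving \eqref{sys}.}
Order the unknowns as $(\sigma,\omega_0),\xi,\mu,b$. Then $\mathcal A=D\cF_\infty(\bx^0)$ is block triangular. By \eqref{gradf}, its diagonal blocks are the identity, $8\pi D^2f^*$, the numbers $1/\mu_j$, and the Hessians $D_b^2J$. So $\mathcal A$ is invertible, by (H1), (H2) and Lemma \ref{lemJ}.

The errors in Lemma \ref{lemI} are holomorphic in $(\mu,b,Q)$. By Cauchy's estimates, $\cF(s,\cdot)$ is bounded in $C^2$ on a fixed ball about $\bx^0$, uniformly in $s$, and
\[
\cF(s,\bx^0)=O(e^{-\epsilon S}),\qquad D_\bx\cF(s,\bx^0)=\mathcal A+O(e^{-\epsilon S}).
\]
For the error $O(|Q_1|^2+e^{-\epsilon S})$, apply Cauchy's estimate at $Q_1=0$ on discs of radius $e^{-\epsilon S/2}$. It follows that
\begin{equation}\label{iter}
\bx\mapsto\bx-\mathcal A^{-1}\cF(s,\bx)
\end{equation}
is a contraction of a fixed ball about $\bx^0$. Its fixed point satisfies
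\begin{equation}\label{close}
\bx(s)=\bx^0+O(e^{-\epsilon S}),
\end{equation}
and on a ball of this size its Lipschitz constant is $O(e^{-\epsilon S})$. For real $s$, the fixed point is real and independent of $S$. This defines $w_s$ and $\rho(s)$, and Step 1 gives (a).

\smallskip
\noindent\textbf{Step 3. Varying the weight.}
Let $s$ be real. For $\varphi\in C^\infty(\overline\Sigma)$ and small $\zeta$, replace $h$ by $he^{\zeta\varphi}$ in \eqref{sys}. The map $\cF$ is then bounded in $C^2$ in $(\zeta,\bx)$, uniformly in $s$. The implicit function theorem gives zeros $\bx(s,\zeta)$, with two $\zeta$-derivatives bounded uniformly in $s$, and corresponding solutions $(\rho(s,\zeta),w_{s,\zeta})$.

Take $\varphi=1$. Then $w_{s,\zeta}$ solves \eqref{eqw} with $s-\zeta$ in place of $s$. If $s_k\to\infty$ and $\zeta_k\to0$, then $w_{s_k,\zeta_k}$ is a simple bubbling sequence with blow-up set $\bp$. Indeed $\bx\to\bx^0$, and $f=Fe^{Q+\cN\phi}$ is comparable to $F$ for $\tau\le T$. By (a), it follows that $\rho(s,\zeta)=\rho(s-\zeta)$ for $s$ large and $\zeta$ small. In \eqref{rho}, each $r_0$ is a holomorphic function of $(\mu,b,Q)$ bounded by $Cse^{-\beta_0s}$. Cauchy's estimates now give (b).

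Now let $\varphi$ be arbitrary and fix $s$. The pulled-back solution is $C^1$ in $\zeta$ with values in $H^{1+\delta_0}$, and solutions are $C^1$ near the regular blow-up points. So $\zeta\mapsto w_{s,\zeta}$ is Lipschitz into $L^\infty$. By elliptic estimates, its difference quotients at $\zeta=0$ converge along a sequence to a normalized function $\dot w$ with
\[
-\Delta_g\dot w=\omega(\dot w+\varphi)-\iota\dot\rho,\qquad\dot\rho=\partial_\zeta\rho(s,0)=\int_\Sigma\omega(\dot w+\varphi)\,dA.
\]
Through $\psi=\phi-\rho^{-1}\int\omega\phi\,dA$, the solutions of \eqref{lin} correspond bijectively to the functions $\psi$ with
\begin{equation}\label{psi}
-\Delta_g\psi=\omega\psi,\qquad\int_\Sigma\omega\psi\,dA=0,\qquad\psi\text{ constant on }\partial\Sigma.
\end{equation}
Let $l(\psi)$ be $\int_M\psi\,dA$ on $M$, and the boundary value of $\psi$ on $\Omega$. Green's identity gives
\[
\int_\Sigma\omega\varphi\psi\,dA=l(\psi)\,\dot\rho.
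\]
Since $\varphi$ is arbitrary, $l(\psi)=0$ implies $\psi=0$. So the dimension in (c) is at most one. For $\varphi=1$ the identity reads $l(\psi)\rho'(s)=0$, so the dimension is zero if $\rho'(s)\ne0$. If $\rho'(s)=0$, then $\psi=\dot w+1$, with $\varphi=1$, solves \eqref{psi}. It is non-zero by the normalization of $\dot w$. This proves (c).

\smallskip
\noindent\textbf{Step 4. The first term.}
We insert \eqref{close} in \eqref{rho}. The last term of \eqref{rho} is $e^{-s}(\int_{\Sigma_0}He^\Phi dA+O(e^{-\epsilon s}))$, and $Q_1=O(e^{-\epsilon s})$ at every $p_j$. If $a_j>1$, Lemmas \ref{lemI}(b) and \ref{lemJ} give
\[
r_0=e^{-s/a_j}\Big(\frac{2\pi^2\vartheta_j\ell_j\mu_j^{1/a_j}}{a_j\sin(\pi/a_j)}+O(e^{-\epsilon s})\Big).
\]
If $a_j\le1$, then $d^2=O(e^{-(1+\epsilon)s})$. By Lemma \ref{lemI}(a),(d) and Cauchy's estimates, $r_0$ equals the value of $\langle Z_0F,\cK\rangle$ at $\bx^0$, up to $O(e^{-(1+\epsilon)s})$. That value is given by Lemma \ref{lemD}. Summing over $j$ proves (d).\qed

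\begin{proof}[Proof of Theorem \ref{T2}, cases {\rm(2)} and {\rm(3)}]
By Taylor's formula, for $A\ge B$ and any $C^2$ function $u$,
\begin{equation}\label{interp}
u=O(e^{-As}),\ \ u''=O(e^{-Bs})\quad\Longrightarrow\quad u'=O(e^{-(A+B)s/2}).
\end{equation}
Apply this to the error in Proposition \ref{curve}(d), with $A=\beta_0+\epsilon$ and $B=\beta_0-\epsilon/2$. We see that the expansion may be differentiated. In cases (2) and (3) we conclude that $\rho(s)\ne\rho_*$ and $\rho'(s)\ne0$ for large $s$. Non-degeneracy follows from Proposition \ref{curve}(a),(c). Uniqueness follows from (a) and the strict monotonicity of $\rho$.
\end{proof}

\section{Complete expansions and proof of the main theorem}

\subsection{Expansion to all orders}
In this subsection $s$ is real. A \emph{monomial} is a function $s^ne^{-\beta s}$ with $n\in\{0,1,\dots\}$ and $\beta\in\R$. An \emph{exponential polynomial} is a finite sum of monomials with coefficients in a Banach space. A function of $s$ is \emph{expandable} if, for every $A$, it is an exponential polynomial plus $O(e^{-As})$ as $s\to\infty$. By Taylor's formula, a smooth map sends an expandable function that converges exponentially fast to an expandable function. Our goal is the following.

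\begin{prop}\label{dulac}
If $h$ is $C^\infty$ near $\bp$, then $\rho(s)$ is expandable.
\end{prop}

A \emph{profile} is a locally bounded expandable function $g:[0,\infty)\to E$. An example is $e^{-\tau\Lambda}\eta$ with $\eta\in E$. A family $V(s;\tau)$ is \emph{regular on the neck} if, for every $A$, it agrees on $0\le\tau\le T$, up to a uniform error $O(e^{-As})$, with a finite sum of terms
\[
c(s)g(\tau),\qquad c(s)g(T-\tau),
\]
where the $c$ are monomials and the $g$ are profiles. An exponential polynomial in $\tau$ is a sum of terms of the second kind, and one in $T-\tau$ is a sum of terms of the first kind. Consequently, these families form an algebra. Indeed, split two profiles into exponential polynomials and remainders $O(e^{-B\tau})$. The product of the remainder at $\tau$ with the remainder at $T-\tau$ is $O(e^{-BT})$, and the other products have the required form.

Let $\sP$ be the space of families $\phi(s)\in\cX$ that are regular on the neck and whose restrictions to $\{\tau\le0\}$ and $\{t\ge0\}$ are expandable, in the norms $\sup e^{\gamma|\tau|}|\phi|$ and $\sup e^{\gamma t}|\phi|$ respectively. A family that can be approximated in $\cX$ to every order by elements of $\sP$ belongs to $\sP$. We call $g\in\cX$ an \emph{$\cX$-profile} if its restriction to $[0,\infty)$ is a profile. Such a $g$, viewed as a constant family, belongs to $\sP$.

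\begin{lem}\label{lemN}
{\rm(a)} If $g\in\cX$ is an exponential polynomial plus $O(e^{-B\tau})$ on $[0,\infty)$, then so is $\cN g$, with any $B'<B$ in place of $B$.

{\rm(b)} Let $\phi\in\sP$. Then $\langle1,\phi\rangle$ and $I_+\phi(T)$ are expandable, and $\cN\phi$ is regular on the neck. The restrictions of $\cN\phi$ to $\{\tau\le0\}$ and $\{t\ge0\}$ are expandable in the norms $\sup|\cdot|$ and $\sup(1+t)^{-1}|\cdot|$.
\end{lem}

\begin{proof}
Let $g$ be an exponential polynomial plus $O(e^{-B\tau})$ on $[0,\infty)$. Consider the equations $v'+\Lambda v=g$ and $-\tilde v'+\Lambda\tilde v=g$, in integral form. In one Fourier mode they are scalar equations with constant coefficients, and all their solutions are exponential polynomials plus $O(e^{-B'\tau})$.

Let $n_0$ exceed $|B|$ and the absolute values of the exponents in $g$. On the modes $|n|>n_0$, take
\[
v=\int_0^\tau e^{-(\tau-\tau')\Lambda}g\,d\tau',\qquad\tilde v=\int_\tau^\infty e^{-(\tau'-\tau)\Lambda}g\,d\tau'.
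\]
A term $\tau^ne^{-\beta\tau}\eta$ of $g$ produces an exponential polynomial with coefficients $(\Lambda\mp\beta)^{-k}\eta$, plus $O(e^{-n_0\tau})$. The remainder produces $O(e^{-B\tau})$. Since $n_0$ can be increased, $v$ and $\tilde v$ are profiles whenever $g$ is. Part (a) follows, because the half-line $\tau<0$ contributes only a term $e^{-\tau\Lambda}\eta$ to $I_+g$.

For (b), consider the part of $I_+\phi$ that comes from the neck. A term $g(\tau)$ gives the profile $v$. A term $g(T-\tau)$ gives $\tilde v(T-\tau)-e^{-\tau\Lambda}\tilde v(T)$. Both are regular on the neck, and their values at the two ends are expandable. The same holds for $I_-$, by the reflection $\tau\mapsto T-\tau$. Each of the three regions acts on the others only through terms $e^{-|\tau-\tau_1|\Lambda}\eta(s)$, where $\tau_1\in\{0,T\}$ and $\eta(s)$ is expandable. On each half-line, $I_\pm$ are fixed bounded operators applied to expandable functions. The formula for $\cN$ now gives (b).
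\end{proof}

Let $F^0$ and $\cL^0$ denote $F$ and $\cL$ at the parameters $(\mu^*,b^*)$. They do not depend on $s$.

\begin{lem}\label{lemInv}
If $\phi\in\sP$ and $c(s)\in\C^2$ is expandable, then the first component of $(\cL^0)^{-1}(\phi,c)$ is in $\sP$ and the second is expandable.
\end{lem}

\begin{proof}
First let $\phi=g$ be an $\cX$-profile and let $c$ be constant. The solution $(\tilde\phi,\tilde c)$ satisfies $\tilde\phi=g+F^0\cN\tilde\phi+\tilde c\cdot Y$. By Lemma \ref{lemN}(a), each use of this equation improves the remainder in the expansion of $\tilde\phi$ by a factor $e^{-a\tau}$. So $\tilde\phi$ is an $\cX$-profile.

In general $\|\phi\|=O(e^{-\beta s})$ for some real $\beta$, and
\[
(\cL^0)^{-1}(\phi,c)=(\phi,0)+(\cL^0)^{-1}\big(V,\ c-\langle Y,\phi\rangle\big),\qquad V=F^0\cN\phi.
\]
Here $V\in\sP$ and $|V|\le Ce^{-\beta s-3\gamma|\tau|}$. Put $\epsilon_1=\gamma/4a$. We claim that there is a finite sum $V_1$ of monomials times $\cX$-profiles with
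\begin{equation}\label{gain}
\|V-V_1\|\le Ce^{-(\beta+\epsilon_1/2)s}.
\end{equation}
Given the claim, the first case handles $V_1$ and the vector $c-\langle Y,\phi\rangle$. We can then repeat the argument with $(V-V_1,0)$. Each repetition gains $\epsilon_1/2$, and the lemma follows.

On $\tau<0$ the claim is immediate, since $V$ is expandable there. On $0\le\tau\le T/2$, that is, for $s\ge4a\tau$, we may replace each profile $g(T-\tau)$ by an exponential polynomial. Thus
\[
V=\sum_ic_i(s)g_i(\tau)+O(e^{-(\beta+1)s}),
\]
with profiles $g_i$ and distinct monomials $c_i=s^{n_i}e^{-\beta_is}$. We may assume that the span of the $c_i$ is invariant under translations. For fixed $\tau$, the sum is $O(e^{-\beta s-3\gamma\tau})$ for all $s\ge s_1=4a\tau+C$. Letting $s\to\infty$ shows that $g_i=0$ if $\beta_i<\beta$. All norms on the span are equivalent, so the bound on $[s_1,s_1+1]$ controls the coefficients with respect to the $c_i(s-s_1)$. Hence
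\[
|g_i(\tau)|\le C(1+\tau)^Ce^{4a(\beta_i-\beta)\tau-3\gamma\tau}.
\]
On $\tau\ge0$ let $V_1$ be the sum of the terms with $\beta_i<\beta+\epsilon_1$. Their profiles are $O((1+\tau)^Ce^{-2\gamma\tau})$, so they are $\cX$-profiles. Moreover
\[
|V-V_1|\le C(s+\tau)^Ce^{-(\beta+\epsilon_1)s-2\gamma\tau}.
\]
For $s\ge4a\tau$ this follows by estimating the omitted terms. For $s\le4a\tau$ it holds for $V$ and $V_1$ separately. This proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dulac}]
Let $\bx=\bx^0+O(e^{-\epsilon s})$ be any expandable function of $s$. We first show that $\cF(s,\bx)$ and $r_0$ are expandable.

Expand in $\bx-\bx^0$ by Taylor's formula. By \eqref{kappa}, $Q$ is, to any order, a finite sum of monomials times functions of the form $k(z)+e^{t\Lambda}\eta$, with $k$ smooth. These functions have expansions in powers of $e^t$ as $t\to-\infty$. So $Q$ is regular on the neck and uniformly expandable on $\tau\le0$. The same is true of $e^Q$, because $Q-(\kappa_j-\kappa_j(0))=O(e^{-\epsilon s})$ and $e^{\kappa_j}$ is smooth. Likewise, $F$ and $Z_i$ are, to any order, finite sums of monomials times profiles, with the weights $e^{-2a|\tau|}$ and $1$.

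By Lemma \ref{lemN} and Taylor's formula for $e^{\cN\phi}$, the map
\[
\phi\mapsto\cR^0(\phi)=\cR(\phi)+(F-F^0)\cN\phi
\]
sends elements of $\sP$ of norm $O(e^{-\epsilon s})$ into $\sP$. Problem \eqref{inner} reads $(\phi,c)=(\cL^0)^{-1}(\cR^0(\phi),0)$. By \eqref{lip}, this map has Lipschitz constant $O(e^{-\epsilon s})$ on a ball of radius $O(e^{-\epsilon s})$. Its iterates from $0$ therefore approximate the solution to every order. By Lemma \ref{lemInv} they lie in $\sP$. So $\phi\in\sP$, and Lemma \ref{lemN}(b) shows that $\hat\sigma$ and the $r_i$ are expandable. Hence so is $\cF(s,\bx)$.

It follows that the iterates of \eqref{iter} from $\bx^0$ are expandable. They approximate $\bx(s)$ to every order, since the Lipschitz constant is $O(e^{-\epsilon s})$. So $\bx(s)$ is expandable, and by \eqref{rho} so is $\rho(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, case {\rm(1)}]
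By hypothesis, the expansion of $\rho(s)-\rho_*$ is not zero. Let $P(s)e^{-\beta s}$ be its leading part, where $P\ne0$ is a polynomial and $\beta>0$. Truncate the expansion with an error $O(e^{-As})$, where $A>2\beta$. By Proposition \ref{curve}(b) and \eqref{interp}, the derivative of the error is $O(e^{-As/2})$. So $\rho'(s)=-(\beta+o(1))P(s)e^{-\beta s}$, which is non-zero for large $s$. We conclude as in cases (2) and (3).
\end{proof}

\subsection{Quasi-analyticity}

\begin{proof}[Proof of Theorem \ref{T1}]
If the expansion of $\rho(s)-\rho_*$ is not zero, the preceding proof gives (i). Suppose that it is zero, so that $\rho(s)-\rho_*=O(e^{-As})$ for every $A$. We show that $\rho\equiv\rho_*$ for large $s$. Then Proposition \ref{curve}(a),(c) gives (ii).

The data are analytic, so Step 2 of the proof of Proposition \ref{curve} applies in the complex case. The iterates of \eqref{iter} are holomorphic in $s\in\mathcal D_S$ and converge uniformly. So \eqref{rho} extends $\rho$ holomorphically to $\mathcal D_S$, with a bound independent of $S$. Two of these rectangles intersect in a convex set that is empty or contains a real interval. The extensions therefore agree, and $\rho$ is bounded and holomorphic on
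\[
\mathcal D=\{\re s>S_0,\ |\im s|<(\re s-1)^3\}
\]
for some $S_0$.

For $S_1$ large, $\Theta(v)=S_1+v+\sqrt{1+v}$ maps the half-plane $\re v\ge0$ into $\mathcal D$. Indeed, $\re\Theta\ge S_1+\sqrt{|v|/2}$ and $|\im\Theta|\le2|v|+1$. The function $U=\rho\circ\Theta-\rho_*$ is bounded and holomorphic on this half-plane. For each $A>0$, the function $e^{Av}U(v)$ is of exponential type and is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of theorem in the two quadrants, it is bounded on the half-plane. It is then bounded by its supremum on the imaginary axis. Thus $|U(v)|\le e^{-A\re v}\sup|U|$ for every $A$, and $U\equiv0$.
\end{proof}

\section{Degenerate bubbling solutions for a smooth weight}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $a=1+\alpha$ and $h(x)=k(\log|x|)$, where $\frac12\le k\le2$ and $k(t)\to1$ as $t\to-\infty$. For $\mu>0$ let $v(t;\mu)$ solve
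\[
v(t)=2at+\log\frac{8a^2}\mu-\int_{-\infty}^t(t-t')k(t')e^{v(t')}dt',\qquad t\le0.
\]
It depends smoothly on $\mu$ and continuously on $k\in L^\infty$. The function $w=v-2at-v(0)$ is a radial solution of \eqref{eqw}. Put $V=v+2at-\log(8a^2\mu)$. Then
\begin{equation}\label{V}
V''+8a^2\mu\,k\,e^{-2at}e^V=0,\qquad\rho=8\pi a-2\pi V'(0;\mu).
\end{equation}
As $\mu\to0$, the function $v(\tau+\frac1{2a}\log\mu)$ converges to $\log F_{1,0}$ in $C^1_{\rm loc}$. Since $v$ is concave, no mass is left outside the bubble. So any sequence $\mu\to0$ gives a bubbling sequence with blow-up set $\{0\}$.

If $k=1$ near $-\infty$, then $V=V_0:=-2\log(1+\mu e^{-2at})$ there. In that case $V$ is analytic at $\mu=0$, and we write $V'(0;\mu)=\sum_{i\ge1}c_i(k)\mu^i$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $k=1$ near $-\infty$, let $n\ge1$ and let $c\in\R$. For all large $T$ there is $\eta_T\in C_c^\infty((-T-1,-T))$ such that $\|\eta_T\|_{C^l}\le C_le^{-2anT}$ for every $l$, $c_i(k+\eta_T)=c_i(k)$ for $i<n$, and $c_n(k+\eta_T)=c$.}
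\smallskip

To prove the claim, first take the weight $1+\eta$ with $\eta\in C_c^\infty((-1,0))$. Let $(x_i,y_i)$ be the coefficient of $\mu^i$ in $(V-V_0,V'-V_0')$ at $t=0$. We show that the polynomial map $\eta\mapsto(x_i,y_i)_{1\le i\le n}$ is a submersion at $\eta=0$. With $\chi=\mu e^{-2at}$, the linearization of \eqref{V} is
\[
\dot V''+\frac{8a^2\chi}{(1+\chi)^2}\dot V=-\frac{8a^2\chi}{(1+\chi)^2}\eta.
\]
The homogeneous equation has the solutions $Z=\frac{1-\chi}{1+\chi}$ and $\tilde Z=atZ-1$. They are analytic in $\mu$ and independent at $\mu=0$. So the Taylor coefficients of $(\dot V,\dot V')(0)$ correspond, by an invertible triangular map, to those of the Wronskians of $\dot V$ with $Z$ and $\tilde Z$ at $t=0$. These Wronskians are constant multiples of
\[
\sum_{i\ge1}(-1)^{i-1}i^2\mu^i\int\eta e^{-2ait}dt\quad\text{and}\quad\sum_{i\ge1}(-1)^{i-1}i\,\mu^i\int\eta\,(ait-1)e^{-2ait}dt.
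\]
The $2n$ integrals with $i\le n$ are independent linear functionals of $\eta$. This proves the submersion property.

Hence, for small $\delta$, there is $\eta$ in a fixed $2n$-dimensional space, of size $O(\delta)$, such that $y_n=\delta$ and all the other $x_i,y_i$ with $i\le n$ vanish. Put $\eta_T=\eta(\cdot+T)$. This translation replaces $\mu$ by $\mu e^{2aT}$. By \eqref{V}, the second derivative of the coefficient of $\mu^i$ in $V$ is determined by the lower coefficients. So for $t\ge-T$, adding $\eta_T$ to $k$ leaves the coefficients with $i<n$ unchanged, and adds $\delta e^{2anT}$ to the derivative of the $n$-th. The choice $\delta=(c-c_n(k))e^{-2anT}$ proves the claim.

Now start from $k=1$ and proceed by induction on $n$. Suppose that $c_1=\dots=c_{n-1}=0$. Use the claim to make $c_n=(-1)^n$. Choose $\mu^{(n)}<\mu^{(n-1)}/2$, where $\mu^{(0)}=1$, so that
\begin{equation}\label{sign}
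(-1)^nV'(0;\mu^{(n)})>0.
\end{equation}
Then use the claim again to make $c_n=0$. As functions of $x$, these two perturbations have $C^l$ norm $O(e^{(l-2an)T})$. By taking $T$ large each time, we make this norm smaller than $2^{-n-2}$ for all $l<2an$. We also make the perturbations so small that each strict inequality \eqref{sign}, once obtained, persists in the limit. The limit $h$ is then positive and smooth on $\overline\Omega$.

For this $h$, the difference $\rho(\mu)-8\pi a$ alternates in sign along $\mu^{(n)}\to0$. So $\rho$ has a sequence of local maxima, tending to $\mu=0$, at which $\rho>8\pi a$. At each of them $\psi=\partial_\mu v$ is radial, solves $-\Delta\psi=\omega\psi$, and satisfies $\int_\Omega\omega\psi\,dA=\partial_\mu\rho=0$. Its value at the origin is $-1/\mu$. So $\psi$ is a non-trivial solution of \eqref{psi}, and the corresponding solution $w$ is degenerate.
\end{proof}

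\begin{thebibliography}{99}

\bibitem{BP} S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, \emph{Calc. Var. PDE} \textbf{6} (1998), 1--38.

\bibitem{BCLT} D. Bartolucci, C.C. Chen, C.S. Lin, G. Tarantello, Profile of blow-up solutions to mean field equations with singular data, \emph{Comm. PDE} \textbf{29} (2004), 1241--1265.

\bibitem{BJLY1} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Non degeneracy, mean field equations and the Onsager theory of 2D turbulence, \emph{Arch. Ration. Mech. Anal.} \textbf{230} (2018), 397--426.

\bibitem{BJLY2} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Uniqueness of bubbling solutions of mean field equations, \emph{J. Math. Pures Appl.} \textbf{123} (2019), 78--126.

\bibitem{BJLY3} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Local uniqueness and non-degeneracy of blow up solutions of mean field equations with singular data, \emph{J. Differential Equations} \textbf{269} (2020), 2057--2090.

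\bibitem{BMo} D. Bartolucci, E. Montefusco, Blow-up analysis, existence and qualitative properties of solutions for the two dimensional Emden--Fowler equation with singular potential, \emph{Math. Methods Appl. Sci.} \textbf{30} (2007), 2309--2327.

\bibitem{BT1} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, \emph{Comm. Math. Phys.} \textbf{229} (2002), 3--47.

\bibitem{BT2} D. Bartolucci, G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications, \emph{J. Differential Equations} \textbf{262} (2017), 3887--3931.

\bibitem{BYZ1} D. Bartolucci, W. Yang, L. Zhang, Asymptotic analysis and uniqueness of blowup solutions of non-quantized singular mean field equations, arXiv:2401.12057.

\bibitem{BYZ2} D. Bartolucci, W. Yang, L. Zhang, Non degeneracy of blow-up solutions of non-quantized singular Liouville-type equations and the convexity of the mean field entropy of the Onsager vortex model with singular sources, arXiv:2409.04664.

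\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. PDE} \textbf{16} (1991), 1223--1253.

\bibitem{CLMP} E. Caglioti, P.L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, II, \emph{Comm. Math. Phys.} \textbf{174} (1995), 229--260.

\bibitem{CL2} C.C. Chen, C.S. Lin, Mean field equations of Liouville type with singular data: sharper estimates, \emph{Discrete Contin. Dyn. Syst.} \textbf{28} (2010), 1237--1272.

\bibitem{ChLi} W. Chen, C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} \textbf{63} (1991), 615--622.

\bibitem{CLLW} Z. Chen, H. Li, T. Li, J. Wei, On the classification of blow-up solutions of a singular Liouville equation on the disk, arXiv:2603.28302.

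\bibitem{DWZ} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations, arXiv:2610.10968.

\bibitem{dPEM} M. del Pino, P. Esposito, M. Musso, Nondegeneracy of entire solutions of a singular Liouville equation, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 581--588.

\bibitem{GJWY} M. Gao, A. Jevnikar, Y.X. Wang, W. Yang, On the local uniqueness and non-degeneracy of the bubbling solutions to Gel'fand equation with arbitrary singularities, preprint (2024), as cited in \cite{BYZ2}.

\bibitem{GL} Y. Guo, J. Lv, Non-degeneracy and local uniqueness of bubbling solutions for a singular Liouville equation, arXiv:2609.34815.

\bibitem{Il} Yu.S. Ilyashenko, \emph{Finiteness Theorems for Limit Cycles}, Amer. Math. Soc., 1991.

\bibitem{Ka} T. Kaiser, The Dirichlet problem in the plane with semianalytic raw data, quasi analyticity, and o-minimal structure, \emph{Duke Math. J.} \textbf{147} (2009), 285--314.

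\bibitem{KL} T.J. Kuo, C.S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup, \emph{J. Differential Geom.} \textbf{103} (2016), 377--424.

\bibitem{Li} Y.Y. Li, Harnack type inequality: the method of moving planes, \emph{Comm. Math. Phys.} \textbf{200} (1999), 421--444.

\bibitem{MW} L. Ma, J. Wei, Convergence for a Liouville equation, \emph{Comment. Math. Helv.} \textbf{76} (2001), 506--514.

\bibitem{Me} R.B. Melrose, Calculus of conormal distributions on manifolds with corners, \emph{Int. Math. Res. Not.} (1992), no.~3, 51--61.

\bibitem{PT} J. Prajapat, G. Tarantello, On a class of elliptic problems in $\R^2$: symmetry and uniqueness results, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{131} (2001), 967--985.

\bibitem{Ta} G. Tarantello, \emph{Self-Dual Gauge Field Vortices: An Analytical Approach}, PNLDE 72, Birkh\"auser.

\bibitem{Tr} M. Troyanov, Prescribing curvature on compact surfaces with conical singularities, \emph{Trans. Amer. Math. Soc.} \textbf{324} (1991), 793--821.

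\bibitem{WZ} J. Wei, L. Zhang, Laplacian vanishing theorem for quantized singular Liouville equation, \emph{J. Eur. Math. Soc.}

\bibitem{WuZ} L. Wu, L. Zhang, Uniqueness of bubbling solutions of mean field equations with non-quantized singularities, \emph{Commun. Contemp. Math.} \textbf{23} (2021), 2050038.

\bibitem{WuZou} L. Wu, W. Zou, A simple proof of the uniqueness of blow-up solutions of mean field equations, arXiv:2601.14306.

\end{thebibliography}
\end{document}
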